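\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{case}{Case}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

\title{Independent spanning trees of simplicial and cubical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spanning trees of a graph are \textit{independent} at a vertex $r$ if, for every other vertex $v$, the paths from $v$ to $r$ in these trees are pairwise distinct and have no inner vertex in common. Zehavi and Itai conjectured in 1989 that a $k$-connected graph has $k$ independent spanning trees at each of its vertices. The conjecture is known for $k\le 4$. By Balinski's theorem, it predicts $d$ such trees in the graph of a $d$-polytope.

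We confirm this prediction for the simplicial polytopes of every dimension. More generally, we prove that the graph of every $(d-1)$-dimensional simplicial pseudomanifold has $d$ independent spanning trees at each vertex. The number $d$ cannot be increased.

We also prove that a shellable cubical $k$-complex has $k$ independent spanning trees at each vertex of the first facet of a shelling, which is again best possible. This gives $d-1$ trees in every cubical $d$-polytope, one fewer than predicted.
\end{abstract}

\maketitle

\section{Introduction}

The vertices and edges of a polytope or a polytopal complex $X$ make up its \textit{graph} $G(X)$; we write $V(X)$ for the set of vertices. A polytope is \textit{simplicial} if its facets are simplices, and \textit{cubical} if its facets are combinatorial cubes. This paper deals with systems of spanning trees in the graphs of these two classes of polytopes.

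Let $G$ be a finite simple graph and let $r$ be a vertex of $G$, the \textit{root}. Paths with the same two ends are \textit{independent} if they are pairwise distinct and no two of them have a common inner vertex. Spanning trees $T_1,\ldots,T_k$ of $G$ are \textit{independent at $r$} if, for each vertex $v\ne r$, the $v-r$ paths in $T_1,\ldots,T_k$ are independent.

In a $k$-connected graph, Menger's theorem supplies $k$ independent $v-r$ paths for each vertex $v$ separately. Independent trees require these paths to be chosen consistently for all the vertices at once: the $i$th path must always leave a given vertex along the same edge, wherever it started. Zehavi and Itai conjectured that this can always be done.

\begin{conjecture}[Zehavi and Itai \cite{ZehIta89}]\label{conj:ZI}
Every $k$-connected graph has $k$ independent spanning trees at each of its vertices.
\end{conjecture}

The case $k=2$ is due to Itai and Rodeh \cite{ItaRod88}; the case $k=3$ to Cheriyan and Maheshwari \cite{CheMah88} and to Zehavi and Itai \cite{ZehIta89}; and the case $k=4$ to Curran, Lee, and Yu \cite{CurLeeYu06}. For $k\ge 5$ we know of no published proof or counterexample; see \cite{ChaLeeTsa26} for a recent use of the conjecture as a hypothesis. Packings of connected dominating sets give $\Omega(k/\log^2 n)$ independent trees in a $k$-connected graph on $n$ vertices \cite{CenGhaGia17}, a bound that says nothing when $k$ is fixed and $n$ is large. The conjecture holds for planar graphs \cite{Huc99planar} and for several explicit families, among them the cubes \cite{OboIwaBao96}. Huck showed that its analogue for directed graphs is false for $k\ge3$ \cite{Huc95}, but true when there are no directed cycles \cite{Huc99acyclic}.

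Polytopes are a classical source of highly connected graphs. Balinski \cite{Bal61} proved that the graph of a $d$-polytope is $d$-connected, so Conjecture~\ref{conj:ZI} predicts $d$ independent spanning trees in it. The results above confirm this for $d\le 4$. For simplicial $3$-polytopes, three trees also come from the realisers of Schnyder \cite{Sch90}. We settle the simplicial case in all dimensions.

\begin{theorem}[Simplicial polytopes]\label{thm:simplicial}
For every $d\ge 2$, the graph of a simplicial $d$-polytope has $d$ independent spanning trees at each vertex.
\end{theorem}

The proof needs neither convexity nor shellability. In a pure complex, the \textit{facets} are the maximal faces and the \textit{ridges} are the faces of one dimension less. The complex is \textit{strongly connected} if one can travel from any facet to any other through a sequence of facets in which consecutive members share a ridge. A \textit{$(d-1)$-pseudomanifold} is a finite, pure, strongly connected simplicial complex of dimension $d-1$ in which each ridge lies in exactly two facets. Boundary complexes of simplicial $d$-polytopes are examples, and so are all the triangulations of closed connected $(d-1)$-manifolds. Thus Theorem~\ref{thm:simplicial} is a special case of the next result.

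\begin{theorem}[Pseudomanifolds]\label{thm:pseudomanifold}
For every $d\ge 2$, the graph of a $(d-1)$-pseudomanifold has $d$ independent spanning trees at each vertex.
\end{theorem}

Theorem~\ref{thm:pseudomanifold} strengthens Barnette's theorem \cite{Bar82} that these graphs are $d$-connected. Stacking over a facet creates a vertex of degree $d$, so the number of trees in Theorems~\ref{thm:simplicial} and~\ref{thm:pseudomanifold} is best possible.

We next turn to cubes. A \textit{cubical $k$-complex} is a finite pure polytopal complex whose facets are combinatorial $k$-cubes. The only property of a \textit{shelling} $F_1,\ldots,F_m$ of such a complex that we use is that, for each $j\ge 2$, the set $F_j\cap(F_1\cup\cdots\cup F_{j-1})$ is a nonempty union of facets of $F_j$. A shellable complex is strongly connected, and the graph of a strongly connected $k$-complex is $k$-connected by a theorem of Sallee \cite{Sal67}. Again we obtain the predicted number of trees.

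\begin{theorem}[Shellable cubical complexes]\label{thm:cubical-complex}
Let $k\ge 1$, and let $r$ be a vertex of the first facet in a shelling of a cubical $k$-complex $\C$. Then $G(\C)$ has $k$ independent spanning trees at $r$.
\end{theorem}

A single $k$-cube shows that this is best possible. For polytopes it has the following consequence.

\begin{theorem}[Cubical polytopes]\label{thm:cubical}
For every $d\ge 2$, the graph of a cubical $d$-polytope has $d-1$ independent spanning trees at each vertex.
\end{theorem}

To our knowledge, no more than four trees were previously guaranteed for all the simplicial, or all the cubical, polytopes of any given dimension. Our results have two limits. Theorem~\ref{thm:cubical} falls one tree short of the predicted $d$. And all our bounds depend on the dimension alone: for a simplicial $d$-polytope whose connectivity exceeds $d$, Conjecture~\ref{conj:ZI} asks for more trees than we construct.

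The arguments build on two earlier ideas. The first is the canonical ordering of a plane triangulation, due to de Fraysseix, Pach, and Pollack \cite{FraPacPol90}; we construct a counterpart for pseudomanifolds of any dimension. The second is Huck's method for acyclic digraphs \cite{Huc99acyclic}, which reorders the vertices so that one tree ascends while all the others descend. His theorem requires every vertex after the first few to have $k$ earlier neighbours, and the $k$-cube has no such ordering for $k\ge 2$. For cubical complexes we therefore prove a version in which whole faces are split and reordered.

We refer to \cite{Die05} for undefined terms on graphs and to \cite{Zie95} for those on polytopes and complexes. We identify a face with its set of vertices, and we write $[1,k]$ for $\{1,\ldots,k\}$. The subgraph of $G$ induced by a vertex set $U$ is denoted by $G[U]$.

\section{Connectivity of pseudomanifolds}\label{sec:connectivity}

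This section constructs the vertex ordering on which Theorem~\ref{thm:pseudomanifold} rests. Throughout the section, $\Delta$ is a $(d-1)$-pseudomanifold with $d\ge 2$, and $G$ is its graph. A facet of $\Delta$ has $d$ vertices and a ridge has $d-1$.

\begin{remark}\label{rmk:outside-neighbour}
Every vertex $v$ of a facet $F$ has a neighbour outside $F$. Indeed, $v$ lies in a ridge $R\subset F$, and the second facet containing $R$ has a vertex outside $F$. In particular, every vertex of $G$ has degree at least $d$.
\end{remark}

The first lemma says that a set of vertices can be entered through a ridge that avoids any one prescribed vertex.

\begin{lemma}\label{lem:entering}
Let $D$ be a nonempty set of vertices that is disjoint from some facet of $\Delta$, and let $z$ be a vertex outside $D$. Then some facet of $\Delta$ has exactly one vertex in $D$ and does not contain $z$.
\end{lemma}

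\begin{proof}
Let $\F$ be the set of facets that meet $D$, and let $\B$ be the set of ridges that lie in exactly one member of $\F$. Some facets belong to $\F$ and some do not, so $\B$ is nonempty by strong connectivity. Each ridge in $\B$ also lies in a facet outside $\F$, and hence it is disjoint from $D$. The member of $\F$ containing it therefore has exactly one vertex in $D$. It remains to find a ridge in $\B$ that avoids $z$.

Take $R\in\B$, suppose that $z\in R$, and let $S:=R\setminus\{z\}$. Count the pairs $(R',F')$ such that $R'$ is a ridge, $F'\in\F$, and $S\subset R'\subset F'$. Each member of $\F$ that contains $S$ occurs in two pairs, so the total is even. A ridge containing $S$ occurs in one pair if it belongs to $\B$, and in zero or two pairs otherwise. Hence $S$ lies in an even number of members of $\B$, and so in a member other than $R$. That ridge does not contain $z$.
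\end{proof}

\begin{lemma}\label{lem:facet-complement}
For every facet $F$ of $\Delta$, the graph $G[V(\Delta)\setminus F]$ is connected.
\end{lemma}

\begin{proof}
Fix $z\in F$, and let $(F\setminus\{z\})\cup\{u\}$ be the second facet containing the ridge $F\setminus\{z\}$. Let $D$ be the vertex set of any component of $G[V(\Delta)\setminus F]$. Lemma~\ref{lem:entering} gives a facet that avoids $z$ and has exactly one vertex in $D$. Its other $d-1$ vertices lie outside $D$ and have a neighbour in $D$, so they lie in $F$, and they form $F\setminus\{z\}$. It follows that $u\in D$. Since every component contains $u$, there is only one.
\end{proof}

We can now build the ordering. The choice of a vertex that leaves a largest possible component is a standard device for finding nonseparating subgraphs, which goes back to Tutte \cite{Tut63}.

\begin{proposition}\label{prop:ordering}
Let $F=\{v_1,\ldots,v_d\}$ be a facet of $\Delta$ and let $a$ be a vertex outside $F$. Then $v_1,\ldots,v_d$ extends to an ordering $v_1,\ldots,v_n$ of $V(\Delta)$ with $v_n=a$ such that the following hold.
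\begin{enumerate}[(i)]
\item If $d<t\le n$, then $v_t$ has at least $d-1$ neighbours among $v_1,\ldots,v_{t-1}$.
\item If $d<t<n$, then $v_t$ has a neighbour among $v_{t+1},\ldots,v_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We list the vertices one at a time. Let $K\supseteq F$ be the set of vertices listed so far and let $U:=V(\Delta)\setminus K$. We maintain that $a\in U$ and that $G[U]$ is connected. This holds at the start by Lemma~\ref{lem:facet-complement}.

Suppose that $|U|\ge 2$. Call a vertex of $U\setminus\{a\}$ \textit{available} if it forms a facet with $d-1$ vertices of $K$. Lemma~\ref{lem:entering}, applied with $D=U\setminus\{a\}$ and $z=a$, shows that there is an available vertex. For an available vertex $u$, let $W_u$ be the vertex set of the component of $G[U\setminus\{u\}]$ that contains $a$. Choose $u$ with $|W_u|$ maximum.

We claim that $W_u=U\setminus\{u\}$. Otherwise the set $D:=U\setminus(W_u\cup\{u\})$ is nonempty. It is disjoint from $F$, and all its outside neighbours lie in $K\cup\{u\}$. By Lemma~\ref{lem:entering}, some facet avoids $u$ and has exactly one vertex $u'$ in $D$. The other vertices of this facet lie in $K$, so $u'$ is available. As $G[U]$ is connected, $u$ has a neighbour in $W_u$. Therefore $W_{u'}\supseteq W_u\cup\{u\}$, contrary to the choice of $u$.

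We list $u$ next. It satisfies (i) because it is available, and (ii) because $G[U]$ is connected and $|U|\ge2$. By the claim, the unlisted vertices still induce a connected graph containing $a$. When $U=\{a\}$ we list $a$, which satisfies (i) by Remark~\ref{rmk:outside-neighbour}.
\end{proof}

\section{Independent spanning trees of simplicial polytopes}\label{sec:simplicial}

Here we prove Theorem~\ref{thm:pseudomanifold}, and with it Theorem~\ref{thm:simplicial}. It is convenient to describe a rooted tree by the first step that each vertex takes towards the root.

\begin{definition}[Parent map]\label{def:parent}
A \textit{parent map} of a graph $G$ with root $r$ assigns to each vertex $v\ne r$ a neighbour $q(v)$ in such a way that every sequence $v,q(v),q(q(v)),\ldots$ reaches $r$.
\end{definition}

The edges $vq(v)$ of a parent map form a spanning tree, and the sequence in Definition~\ref{def:parent} is the $v-r$ path of that tree.

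All but one of our trees come from the following form of Huck's theorem on acyclic digraphs.

\begin{lemma}[Huck \cite{Huc99acyclic}]\label{lem:Huck}
Let $1\le k\le n$ and let $v_1,\ldots,v_n$ be an ordering of the vertices of a graph. For each $t>k$, let $X(v_t)$ be a set of $k$ neighbours of $v_t$ among $v_1,\ldots,v_{t-1}$. Then one can choose vertices $p_1(v),\ldots,p_k(v)\in X(v)$, for all $v\in\{v_{k+1},\ldots,v_n\}$, so that the following hold for each such $v$.
\begin{enumerate}[(i)]
\item For each $i\in[1,k]$, the sequence $v,p_i(v),p_i(p_i(v)),\ldots$, continued until it enters $\{v_1,\ldots,v_k\}$, is a path ending at $v_i$.
\item Any two of these $k$ paths have only $v$ in common.
\end{enumerate}
\end{lemma}

A short proof is included in Subsection~\ref{subsec:Huck}, since it is the model for the cubical argument. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:pseudomanifold} (Pseudomanifolds)]
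Let $r$ be a vertex of a $(d-1)$-pseudomanifold $\Delta$. Choose a facet $F=\{v_1,\ldots,v_d\}$ with $v_d=r$, and a neighbour $a$ of $r$ outside $F$ (Remark~\ref{rmk:outside-neighbour}). Let $v_1,\ldots,v_n$ be an ordering as in Proposition~\ref{prop:ordering}, with $v_n=a$.

\textbf{The first step is to construct $d-1$ descending trees.} Let $X(r):=\{v_1,\ldots,v_{d-1}\}$. For each vertex $v\notin F$, let $X(v)$ consist of $d-1$ earlier neighbours of $v$. The vertex $a$ has at least $d$ neighbours, all of them earlier, so we may and do require that $r\notin X(a)$. Apply Lemma~\ref{lem:Huck} with $k=d-1$. For $i\in[1,d-1]$ and $v\ne r$, define
\[
q_i(v):=\begin{cases}
p_i(v),&\text{if $v\notin F$;}\\
r,&\text{if $v=v_i$;}\\
v_i,&\text{if $v\in F\setminus\{v_i,r\}$.}
\end{cases}
\]
Starting from a vertex outside $F$, the map $q_i$ follows the $i$th path of Lemma~\ref{lem:Huck}. If that path passes through $r$, it stops there; otherwise it continues to $v_i$ and then moves to $r$. Starting from a vertex of $F$, it reaches $r$ in at most two steps. Hence $q_i$ is a parent map.

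\textbf{The second step is to construct one ascending tree.} For $v\in F\setminus\{r\}$, let $q_d(v)$ be a neighbour of $v$ outside $F$. For $v\notin F\cup\{a\}$, let $q_d(v)$ be a later neighbour of $v$. Finally, let $q_d(a):=r$. From any vertex, $q_d$ moves forward in the ordering through vertices outside $F$ until it reaches $a$, and then it moves to $r$. So $q_d$ is a parent map too.

\textbf{The third step is to check independence.} Let $v\ne r$, and let $L_i$ be the $v-r$ path given by $q_i$, for $i\in[1,d]$.

Suppose that $v=v_j$ for some $j\in[1,d-1]$. Then $L_j$ is the edge $v_jr$, and $L_i=v_jv_ir$ for every other $i\in[1,d-1]$. The path $L_d$ has at least one inner vertex, and all its inner vertices lie outside $F$. These paths are independent.

Suppose now that $v\notin F$. By Lemma~\ref{lem:Huck}, any two of $L_1,\ldots,L_{d-1}$ meet only at $v$ and $r$, and their second vertices are distinct members of $X(v)$. Their inner vertices precede $v$ in the ordering, whereas the inner vertices of $L_d$ follow $v$. Lastly, $q_d(v)\notin X(v)$, so $L_d$ is different from each of the other paths. Thus the $d$ trees are independent at $r$.
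\end{proof}

\subsection{Proof of Lemma~\ref{lem:Huck}}\label{subsec:Huck}

\begin{proof}
We use induction on $k$. For $k=1$, let $p_1(v)$ be the only member of $X(v)$.

Let $k\ge2$. We build a second linear order $\prec$, starting with $v_1\prec\cdots\prec v_k$ and inserting $v_{k+1},\ldots,v_n$ in turn. When we come to a vertex $v$, all the members of $X(v)$ have been placed. Let $p_k(v)$ be the last of them in $\prec$, and insert $v$ immediately before $p_k(v)$. Since $|X(v)|=k$, the vertex $p_k(v)$ is not one of the first $k-1$ vertices of $\prec$. Consequently $v_1,\ldots,v_{k-1}$ remain the first $k-1$ vertices throughout, and $v_k$ remains the last.

In the final order, the $k-1$ members of $X'(v):=X(v)\setminus\{p_k(v)\}$ precede $v$; in particular, $v_k\notin X'(v)$. Delete $v_k$ and apply the induction hypothesis to the order $\prec$ and the sets $X'(v)$. This gives $p_1,\ldots,p_{k-1}$, whose paths descend in $\prec$. The sequence $v,p_k(v),\ldots$ ascends in $\prec$. It is therefore a path that ends at $v_k$ and meets the other paths from $v$ only at $v$.
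\end{proof}

\section{Independent spanning trees of cubical polytopes}\label{sec:cubical}

In this section we prove Theorems~\ref{thm:cubical-complex} and~\ref{thm:cubical}. The ordering of vertices is replaced by an ordered partition of the vertex set into faces.

For a face $E$ of a cube $C$, let $N_C(E)$ denote the set of vertices of $C\setminus E$ that are joined to $E$ by an edge of $C$.

\begin{definition}[Layering]\label{def:layering}
Let $\C$ be a cubical complex, let $r$ be a vertex of $\C$, and let $k\ge 1$. A \textit{$k$-layering} of a set $W\subseteq V(\C)$, rooted at $r$, is a sequence $(E_0,C_0),\ldots,(E_n,C_n)$ of pairs of nonempty faces of $\C$ such that
\begin{enumerate}[(i)]
\item the faces $E_0,\ldots,E_n$ partition $W$;
\item each $C_t$ is a $k$-face containing $E_t$;
\item $r\in E_0=C_0$, and $E_t\ne C_t$ for each $t\ge 1$; and
\item $N_{C_t}(E_t)\subseteq E_0\cup\cdots\cup E_{t-1}$ for each $t\ge1$.
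\end{enumerate}
The faces $E_t$ are the \textit{layers}. For $v\in E_t\setminus\{r\}$, the \textit{admissible set} of $v$ consists of the $k$ neighbours of $v$ in the cube $C_t$.
\end{definition}

The dimension of $\C$ may be larger than $k$ in this definition.

\begin{remark}\label{rmk:layering}
By (iv), each member of the admissible set of $v$ lies in the layer of $v$ or in an earlier layer. By (ii) and (iii), the first layer is the only one of dimension $k$; all the others have smaller dimension.
\end{remark}

\begin{lemma}\label{lem:shelling}
Let $F_1,\ldots,F_m$ be a shelling of a cubical $k$-complex $\C$ with $k\ge1$, and let $r\in F_1$. Then $V(\C)$ has a $k$-layering rooted at $r$.
\end{lemma}

\begin{proof}
Start with the pair $(F_1,F_1)$. For $j\ge2$, the vertices of $F_j$ that occur in $F_1,\ldots,F_{j-1}$ are the vertices of a nonempty collection of facets of the cube $F_j$. If the collection includes two opposite facets, then $F_j$ has no new vertex and we skip it. Otherwise, the new vertices form the intersection $E$ of the facets of $F_j$ opposite to those in the collection. This is a nonempty proper face of $F_j$, and we append the pair $(E,F_j)$. All the vertices of $F_j\setminus E$ lie in earlier layers, so Definition~\ref{def:layering} is satisfied.
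\end{proof}

The main work lies in the next lemma, which splits one ascending tree off a layering.

\begin{lemma}\label{lem:splitting}
Let $k\ge 2$, and let $\C$ be a cubical complex whose vertex set has a $k$-layering rooted at $r$, with admissible sets $A(v)$. Then $V(\C)$ has a $(k-1)$-layering rooted at $r$, with admissible sets $A'(v)$, such that the following hold for every vertex $v\ne r$.
\begin{enumerate}[(a)]
\item There is a vertex $p(v)\in A(v)$ with $A'(v)=A(v)\setminus\{p(v)\}$.
\item Either $p(v)=r$, or $p(v)$ lies in a strictly later layer than $v$ in the new layering.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:splitting} is proved in Subsection~\ref{subsec:splitting}. The two theorems follow from it quickly.

\begin{proof}[Proof of Theorem~\ref{thm:cubical-complex} (Shellable cubical complexes)]
In view of Lemma~\ref{lem:shelling}, it is enough to prove the following statement by induction on $k$. If the vertex set of a cubical complex has a $k$-layering rooted at $r$, with admissible sets $A(v)$, then there are parent maps $q_1,\ldots,q_k$ whose trees are independent at $r$ and which satisfy $q_i(v)\in A(v)$ for all $i\in[1,k]$ and $v\ne r$.

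If $k=1$, the first layer is an edge containing $r$. Every other layer is a single vertex, whose admissible set consists of one vertex from an earlier layer. Sending each $v\ne r$ to the only member of $A(v)$ thus gives a parent map.

Let $k\ge2$ and apply Lemma~\ref{lem:splitting}. By induction, there are parent maps $q_1,\ldots,q_{k-1}$ with $q_i(v)\in A'(v)$ whose trees are independent at $r$. Put $q_k:=p$. By (b), the sequence $v,p(v),\ldots$ moves to a strictly later layer at each step until it reaches $r$. There are finitely many layers, so $q_k$ is a parent map.

Fix $v\ne r$ and consider the layers of the new layering. The inner vertices of the $v-r$ path given by $q_k$ lie in layers later than that of $v$. By Remark~\ref{rmk:layering}, the paths given by $q_1,\ldots,q_{k-1}$ never enter such a layer. Furthermore, $p(v)\notin A'(v)$, so the $k$th path differs from the others in its first edge. Hence the $k$ paths are independent.
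\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubical} (Cubical polytopes)]
The boundary complex of a cubical $d$-polytope is a cubical $(d-1)$-complex. By the theorem of Bruggesser and Mani \cite{BruMan71}, the boundary complex of a polytope has a shelling that starts with any prescribed facet; see also \cite[Sec.~8.2]{Zie95}. Start with a facet containing the root and apply Theorem~\ref{thm:cubical-complex}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:splitting}}\label{subsec:splitting}

We need two facts about faces of cubes. Identify the vertices of a $k$-cube $C$ with $\{0,1\}^k$, and write $x+e_i$ for the vertex obtained from $x$ by changing its $i$th coordinate. Given a nonempty proper face $E$ of $C$, we choose the coordinates so that
\begin{equation}\label{eq:coordinates}
E=\{x\in C: x_i=0\text{ for all }i\in I\}
\end{equation}
for a nonempty set $I\subseteq[1,k]$. Then $N_C(E)$ is the disjoint union of the faces $E+e_i$ with $i\in I$.

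In the proof of Lemma~\ref{lem:Huck}, a vertex is inserted just before the last of its chosen neighbours. For a face $E$, the last layer that meets $N_C(E)$ may contain many vertices of $N_C(E)$. The first fact says that they all lie in the same direction from $E$.

\begin{lemma}\label{lem:one-direction}
Let $C$ and $L$ be faces of a cubical complex, and let $E$ be a face of $C$ as in \eqref{eq:coordinates}. Suppose that $L$ is disjoint from $E$ and meets $N_C(E)$. Then
\[L\cap N_C(E)=B+e_i\]
for some $i\in I$ and some nonempty face $B$ of $E$.
\end{lemma}

\begin{proof}
The set $L\cap C$ is a nonempty face of $C$ disjoint from $E$. Two nonempty faces of a cube are disjoint only if some coordinate is constant on each of them and takes different values on the two. So there is an $i\in I$ such that $x_i=1$ for all $x\in L\cap C$. It follows that $L\cap N_C(E)=L\cap(E+e_i)$, and this is a nonempty face of $E+e_i$.
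\end{proof}

The second fact divides the rest of $E$ into faces that lead towards a given face $B$.

\begin{lemma}\label{lem:peeling}
Let $E$ be a nonempty proper face of a $k$-cube $C$, and let $B$ be a nonempty face of $E$. Put $s:=\dim E-\dim B$ and
\[M:=N_C(E)\setminus N_C(B).\]
Then there are a partition of $E\setminus B$ into faces $D_1,\ldots,D_s$ and facets $H_1,\ldots,H_s$ of $C$ such that the following hold for each $\ell\in[1,s]$.
\begin{enumerate}[(i)]
\item $D_\ell$ is a nonempty proper face of $H_\ell$.
\item $N_{H_\ell}(D_\ell)\subseteq M\cup D_1\cup\cdots\cup D_{\ell-1}$.
\item For $x\in D_\ell$, the unique neighbour of $x$ in $C\setminus H_\ell$ lies in $D_{\ell+1}\cup\cdots\cup D_s\cup B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates satisfying \eqref{eq:coordinates} in which $[1,s]$ is disjoint from $I$ and $B=\{x\in E:x_1=\cdots=x_s=0\}$. Define
\[
D_\ell:=\{x\in E: x_1=\cdots=x_{\ell-1}=0,\ x_\ell=1\},\qquad H_\ell:=\{x\in C:x_\ell=1\}.
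\]
The faces $D_\ell$ partition $E\setminus B$, and (i) holds because $I$ is nonempty.

A vertex of $N_{H_\ell}(D_\ell)$ has the form $x+e_j$, where $x\in D_\ell$ and either $j\in I$ or $j\in[1,\ell-1]$. If $j\in I$, then $x+e_j$ lies in $N_C(E)$ and its only neighbour in $E$ is $x$. As $x\notin B$, we get $x+e_j\in M$. If $j\in[1,\ell-1]$, then $x+e_j\in D_j$. This proves (ii).

The neighbour in (iii) is $x+e_\ell$. It belongs to $E$ and its first $\ell$ coordinates vanish, which proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:splitting}]
Let $(E_0,C_0),\ldots,(E_n,C_n)$ be the given $k$-layering. Choose a facet $R$ of the cube $C_0$ that contains $r$, and let $R^o$ be the opposite facet of $C_0$. The first pair of the new layering will be $(R,R)$. For $v\in R\setminus\{r\}$, let $p(v)$ be the neighbour of $v$ in $R^o$. These vertices satisfy (a), and they will satisfy (b) because $R$ will be the first layer.

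The other vertices are partitioned by the first members of the pairs
\begin{equation}\label{eq:list}
(R^o,C_0),\ (E_1,C_1),\ \ldots,\ (E_n,C_n).
\end{equation}
We process these pairs from left to right. Let $W$ be the union of $R$ and the first members of the pairs processed so far. We maintain a $(k-1)$-layering $\Lambda$ of $W$ that starts with $(R,R)$, together with vertices $p(v)\in W$ for $v\in W\setminus R$ that satisfy (a) and (b) with respect to $\Lambda$. Initially $W=R$ and $\Lambda$ consists of $(R,R)$ alone. Each step only inserts new pairs into $\Lambda$, after the first pair. The relative order of the old pairs does not change, so the requirements need checking only for the new pairs.

Let $(E,C)$ be the next pair in \eqref{eq:list}. Then $E$ is a proper face of the $k$-cube $C$, it is disjoint from $W$, and $\emptyset\ne N_C(E)\subseteq W$. For $v\in E$, the set $A(v)$ consists of the neighbours of $v$ in $C$. Take coordinates as in \eqref{eq:coordinates}, and let $L$ be the last layer of $\Lambda$ that meets $N_C(E)$. By Lemma~\ref{lem:one-direction},
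\begin{equation}\label{eq:top}
L\cap N_C(E)=B+e_i
\end{equation}
for some $i\in I$ and some nonempty face $B$ of $E$.

We shall partition $E$ into new layers, and pair each of them with a facet of $C$ containing it. For a vertex $v$ in a new layer paired with the facet $H$, we define $p(v)$ to be the unique neighbour of $v$ in $C\setminus H$. This guarantees (a), as well as Conditions (i) and (ii) of Definition~\ref{def:layering}. It remains to secure (b) and Conditions (iii) and (iv). There are two cases.

\begin{case}
$L\ne R$.
\end{case}

Apply Lemma~\ref{lem:peeling} to $B\subseteq E\subset C$, and let $H:=\{x\in C:x_i=0\}$ be the facet of $C$ that contains $E$ and is disjoint from $E+e_i$. Insert the pairs
\[(D_1,H_1),\ \ldots,\ (D_s,H_s),\ (B,H)\]
into $\Lambda$, in this order, immediately before the pair whose layer is $L$. Since $L\ne R$, the pair $(R,R)$ stays first. By \eqref{eq:top} and the choice of $L$, every vertex of
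\[Y:=N_C(E)\setminus(B+e_i)\]
lies in a layer that precedes all the new layers.

\textbf{We first verify Condition (iv).} As $B+e_i\subseteq N_C(B)$, the set $M$ of Lemma~\ref{lem:peeling} is contained in $Y$. So Lemma~\ref{lem:peeling}(ii) settles the pairs $(D_\ell,H_\ell)$. A vertex of $N_H(B)$ lies either in $E\setminus B=D_1\cup\cdots\cup D_s$ or in $N_C(E)\cap H\subseteq Y$. This settles the pair $(B,H)$.

\textbf{We next verify Condition (iii).} Lemma~\ref{lem:peeling}(i) gives $D_\ell\ne H_\ell$. If $B$ were equal to $H$, then $L$ would contain the $(k-1)$-face $B+e_i$. This is impossible, because every layer of $\Lambda$ other than $R$ has dimension at most $k-2$ (Remark~\ref{rmk:layering}).

\textbf{We finally verify (b).} For the vertices of $D_1,\ldots,D_s$ it follows from Lemma~\ref{lem:peeling}(iii). For $v\in B$, the vertex $p(v)=v+e_i$ lies in $L$, which comes after $B$.

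\begin{case}
$L=R$.
\end{case}

Since $R$ is the first layer, the whole of $N_C(E)$ lies in $R$. By \eqref{eq:top} we then have $N_C(E)=B+e_i$, which forces $I=\{i\}$. Thus $E$ is a facet of $C$. The opposite facet $E+e_i$ is a $(k-1)$-face contained in $R$, and so it equals $R$. Let $z$ be the neighbour of $r$ in $E$.

Apply Lemma~\ref{lem:peeling} with the face $\{z\}$ in the role of $B$, so that $s=k-1$. Append the pairs
\[(D_1,H_1),\ \ldots,\ (D_{k-1},H_{k-1}),\ (\{z\},E)\]
to the end of $\Lambda$, in this order. We have $M\subseteq N_C(E)=R$. Hence Lemma~\ref{lem:peeling} gives Conditions (iii) and (iv) for the pairs $(D_\ell,H_\ell)$, and (b) for the vertices of their layers. For the last pair, $\{z\}\ne E$ because $k\ge2$, and $N_E(\{z\})\subseteq D_1\cup\cdots\cup D_{k-1}$. Moreover $p(z)=r$, so (b) holds for $z$.

In both cases we have extended $\Lambda$ and $p$ to $W\cup E$. Once all the pairs in \eqref{eq:list} have been processed, $\Lambda$ is the required $(k-1)$-layering of $V(\C)$.
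\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal61}
M.~L. Balinski, \emph{On the graph structure of convex polyhedra in $n$-space}, Pacific J. Math. \textbf{11} (1961), 431--434.

\bibitem{Bar82}
D.~Barnette, \emph{Decompositions of homology manifolds and their graphs}, Israel J. Math. \textbf{41} (1982), 203--212.

\bibitem{BruMan71}
H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

\bibitem{CenGhaGia17}
K.~Censor-Hillel, M.~Ghaffari, G.~Giakkoupis, B.~Haeupler, and F.~Kuhn, \emph{Tight bounds on vertex connectivity under sampling}, ACM Trans. Algorithms \textbf{13} (2017), no.~2.

\bibitem{ChaLeeTsa26}
Y.-J. Chang, Y.-X. Lee, and M.-T. Tsai, \emph{Local certification of vertex and edge connectivity}, arXiv:2607.13677, 2026.

\bibitem{CheMah88}
J.~Cheriyan and S.~N. Maheshwari, \emph{Finding nonseparating induced cycles and independent spanning trees in 3-connected graphs}, J. Algorithms \textbf{9} (1988), 507--537.

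\bibitem{CurLeeYu06}
S.~Curran, O.~Lee, and X.~Yu, \emph{Finding four independent trees}, SIAM J. Comput. \textbf{35} (2006), 1023--1058.

\bibitem{Die05}
R.~Diestel, \emph{Graph theory}, 3rd ed., Graduate Texts in Mathematics, vol. 173, Springer, Berlin, 2005.

\bibitem{FraPacPol90}
H.~de~Fraysseix, J.~Pach, and R.~Pollack, \emph{How to draw a planar graph on a grid}, Combinatorica \textbf{10} (1990), 41--51.

\bibitem{Huc95}
A.~Huck, \emph{Disproof of a conjecture about independent branchings in $k$-connected directed graphs}, J. Graph Theory \textbf{20} (1995), 235--239.

\bibitem{Huc99acyclic}
A.~Huck, \emph{Independent branchings in acyclic digraphs}, Discrete Math. \textbf{199} (1999), 245--249.

\bibitem{Huc99planar}
A.~Huck, \emph{Independent trees in planar graphs}, Graphs Combin. \textbf{15} (1999), 29--77.

\bibitem{ItaRod88}
A.~Itai and M.~Rodeh, \emph{The multi-tree approach to reliability in distributed networks}, Inform. and Comput. \textbf{79} (1988), 43--59.

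\bibitem{OboIwaBao96}
K.~Obokata, Y.~Iwasaki, F.~Bao, and Y.~Igarashi, \emph{Independent spanning trees of product graphs and their construction}, IEICE Trans. Fundamentals \textbf{E79-A} (1996), 1894--1903.

\bibitem{Sal67}
G.~T. Sallee, \emph{Incidence graphs of convex polytopes}, J. Combinatorial Theory \textbf{2} (1967), 466--506.

\bibitem{Sch90}
W.~Schnyder, \emph{Embedding planar graphs on the grid}, Proceedings of the First Annual ACM-SIAM Symposium on Discrete Algorithms, 1990, pp.~138--148.

\bibitem{Tut63}
W.~T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. (3) \textbf{13} (1963), 743--767.

\bibitem{ZehIta89}
A.~Zehavi and A.~Itai, \emph{Three tree-paths}, J. Graph Theory \textbf{13} (1989), 175--188.

\bibitem{Zie95}
G.~M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics, vol. 152, Springer, New York, 1995.

\end{thebibliography}

\end{document}
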